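\documentclass[10pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\numberwithin{equation}{section}

\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\OS{O_S}
\def\rmh{\mathrm{h}}
\def\hs{\mathrm{h}^{*}}
\def\rmN{\mathrm{N}}
\def\calA{\mathcal{A}}
\def\ueps{\underline{\varepsilon}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Linear independence of units, and families of\\ norm form equations with only trivial solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: Primary 11D57; Secondary 11D59, 11D61, 11J87, 11R27.}
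\footnotetext{\emph{Key words and phrases}: norm form equations, families of Thue--Mahler equations, units of number fields, subspace theorem.}

\begin{abstract}
Let $K$ be a number field of degree $d$ with doubly transitive Galois group. We prove that, up to scaling, the $S$--units of $K$ satisfy only finitely many minimal $\Q$--linear relations with at most $d$ terms. The bound $d$ is best possible. This makes Schmidt's theorem on norm form equations uniform in the module: the solutions of any norm form equation of $K$ in $n<d$ variables lie in at most $n$ translates of one finite set, which does not depend on the equation. It also extends to $n$ variables the theorem of Levesque and Waldschmidt on Thue--Mahler equations twisted by units, with bounds polynomial in the right hand side. In an arbitrary number field the same holds for relations with at most $\sqrt{2d_0}$ terms, where $d_0$ is the least degree of a subfield other than $\Q$. This range is optimal up to a factor $2$. For abelian fields and fields of prime degree, the bound of $n$ translates holds in the full range $n<d_0$.

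\begin{center}{\bf Résumé}\end{center}

Dans un corps de nombres de degré $d$ à groupe de Galois doublement transitif, les $S$--unités ne vérifient, à homothéties près, qu'un nombre fini de relations $\Q$--linéaires minimales ayant au plus $d$ termes. Il en résulte une version du théorème de Schmidt sur les équations normiques qui est uniforme en le module, ainsi que la finitude des solutions non triviales des équations normiques tordues par des unités. Des résultats analogues sont établis pour un corps de nombres quelconque.
\end{abstract}

\section{Introduction}

Thue's theorem has been extended in two directions. Schmidt \cite{Sch} passed from two variables to $n$ variables, treating one norm form at a time. Evertse and Gy\H{o}ry \cite{EG}, and later Levesque and Waldschmidt \cite{LW}, kept two variables and treated at once infinitely many forms attached to a given number field.

We combine the two directions. For most number fields, a single finite list of linear relations among units governs all norm form equations of the field in fewer variables than the degree. Apart from what this list forces, an equation in $n$ variables has at most $n$ solutions.

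The Diophantine input is Evertse's theorem on sums of $S$--units, which rests on the subspace theorem. The new ingredients are three non--vanishing results for determinants whose entries are conjugate monomials. Our results have two limitations. One constant, $\kappa_2$ below, is not made effective, and the optimal range for the number of variables is reached only under a hypothesis on the Galois group.

\section{Known results}\label{S:known}

Let $K$ be a number field of degree $d\ge3$ and $L\supset K$ its normal closure. Put $G=\mathrm{Gal}(L/\Q)$. This group acts transitively on the set $\Omega$ of the $d$ embeddings of $K$ into $L$. We denote by $d_0$ the least degree of a subfield of $K$ other than $\Q$. Thus $d_0=d$ when $K$ is primitive, and in particular when $G$ is doubly transitive on $\Omega$.

Let $S=\{p_1,\dots,p_t\}$ be a set of prime numbers, possibly empty, and let $\OS$ be the ring of elements of $K$ integral outside $S$. For $\beta\in K^\times$, let $\rmN_S(\beta)$ be the part of $|\rmN_{K/\Q}(\beta)|$ prime to $p_1\cdots p_t$. To a $\Q$--subspace $W$ of $K$ of dimension $n$ and a real number $m\ge1$ corresponds the norm form inequality in $n$ variables
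\begin{equation}\label{E:norm}
\rmN_S(\beta)\le m,\qquad \beta\in W\cap\OS,\quad\beta\ne0 .
\end{equation}
For $n=2$ it is a Thue--Mahler inequality.

\begin{thm}[Schmidt \cite{Sch}, Schlickewei \cite{Schl}]\label{T:Schmidt}
If $n<d_0$, then \eqref{E:norm} has finitely many solutions modulo $\Q^\times$.
\end{thm}

For $m=1$, Evertse \cite{E95} bounds their number by $(2^{33}d^2)^{n^3(t+1)}$. In two variables much more is known when $W$ varies. The following is the case of norm forms of \cite[Theorem~2]{EG}.

\begin{thm}[Evertse and Gy\H{o}ry]\label{T:EG}
Assume $d_0\ge3$ and fix $m$. Up to multiplication by elements of $K^\times$, there are only finitely many planes $W$ for which \eqref{E:norm} has more than two solutions modulo $\Q^\times$.
\end{thm}

Levesque and Waldschmidt \cite{LW} considered the twisted forms $\rmN_{K/\Q}(X-\alpha\varepsilon Y)$, where $\varepsilon$ runs through the $S$--units with $[\Q(\alpha\varepsilon):\Q]\ge3$. They proved that the whole family of Thue--Mahler equations has finitely many solutions with $xy\ne0$ and $xy$ prime to $S$. In \cite{LW2} they conjectured, for ordinary units, that the solutions are bounded by a power of $m$. Effective results for various sets of units are given in \cite{LW2,HZ}.

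The closest results we know in more variables are of two kinds. For unit equations with varying coefficients, the theorem of \cite{EGST} in two unknowns has an analogue due to Evertse \cite{E04}, but it only places the solutions in exponentially many hyperplanes. For the powers of a single algebraic number, linear dependence is the vanishing of generalized Vandermonde determinants, which were studied by Schlickewei and Viola \cite{SV}.

\section{Statement of the results}\label{S:statements}

Let $\rmh$ be the absolute logarithmic height. We measure the size of $\beta\in K^\times$ modulo $\Q^\times$ by
$$
\hs(\beta)=\max_{\sigma,\tau\in\Omega}\rmh\bigl(\sigma(\beta)/\tau(\beta)\bigr).
$$
One has $\hs(\beta\gamma^{\pm1})\le\hs(\beta)+\hs(\gamma)$ and $\hs(\beta^N)=|N|\,\hs(\beta)$. The quotients $\sigma(\beta)/\tau(\beta)$ determine $\beta$ modulo $\Q^\times$. By Northcott's theorem, only finitely many classes of $K^\times/\Q^\times$ have $\hs$ below a given bound.

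\begin{defin}
A \emph{circuit of length $k$} is a $k$--tuple of non--zero elements of $K$ which is linearly dependent over $\Q$, while all its proper subtuples are linearly independent. Two circuits $(\beta_j)$ and $(\beta'_j)$ are \emph{equivalent} if $\beta'_j=\gamma x_j\beta_j$ for all $j$, with $\gamma\in K^\times$ and $x_j\in\Q^\times$.
\end{defin}

For an integer $k\ge2$ we consider three hypotheses. Each implies $k\le d$.
\begin{itemize}
\item[$(A_k)$] $G$ is doubly transitive on $\Omega$, and $k\le d$.
\item[$(B_k)$] $k(k-1)<2d_0$.
\item[$(C_k)$] The representation $\C^\Omega$ of $G$ is multiplicity free, and $k\le d_0$.
\end{itemize}
The first covers the generic case $G=\mathfrak S_d$. The second concerns all number fields. In the third, the condition on $\C^\Omega$ holds whenever $G$ has a transitive abelian subgroup, hence for all abelian fields and all fields of prime degree.

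Here is the main result.

\begin{thm}\label{T:main}
Put $\kappa_1=(2d)^{d^2}$. There is a constant $\kappa_2$, depending only on $K$ and $S$, with the following property. Let $m\ge1$, and let $\beta_1,\dots,\beta_k$ be non--zero elements of $\OS$, linearly dependent over $\Q$, with $\rmN_S(\beta_j)\le m$ for all $j$. Consider the inequality
\begin{equation}\label{E:main}
\hs(\beta_i/\beta_j)\le\kappa_1\log m+\kappa_2 .
\end{equation}
\begin{itemize}
\item[\rm(i)] If $(A_k)$ or $(B_k)$ holds and $(\beta_1,\dots,\beta_k)$ is a circuit, then \eqref{E:main} holds for all $i,j$.
\item[\rm(ii)] If $(C_k)$ holds, then \eqref{E:main} holds for at least one pair $i\ne j$.
\end{itemize}
For $m=1$, the quotients $\beta_i/\beta_j$ so obtained lie in a subset of $K^\times/\Q^\times$ which depends only on $K$ and $S$ and has at most $\kappa_3=\exp\bigl((d!)^8(t+1)\bigr)$ elements.
\end{thm}

The case $m=1$ of (i) gives the following at once.

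\begin{cor}\label{C:units}
Under $(A_k)$ or $(B_k)$, the circuits of length $k$ formed by $S$--units of $K$ fall into at most $\kappa_3^{\,k-1}$ equivalence classes.
\end{cor}

So in a doubly transitive field, $d$ units form a basis of $K$ over $\Q$ unless they contain a circuit equivalent to one from a finite list. No restriction is placed on the rational coefficients of the relations.

The next statement is a version of Theorem~\ref{T:Schmidt} which is uniform in $W$, and an analogue of Theorem~\ref{T:EG} in $n$ variables.

\begin{cor}\label{C:modules}
Assume $(A_{n+1})$, $(B_{n+1})$ or $(C_{n+1})$. Let $\calA$ be the finite set of classes of $K^\times/\Q^\times$ with $\hs\le\kappa_1\log m+\kappa_2$. For every subspace $W$ of dimension $n$, the solutions of \eqref{E:norm} lie, modulo $\Q^\times$, in at most $n$ translates $\gamma\calA$ with $\gamma\in K^\times$.

Under $(A_{n+1})$ or $(B_{n+1})$, the solutions can moreover be divided into at most $n$ classes whose $\Q$--spans are in direct sum, the quotient of two solutions in the same class being in $\calA$.
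\end{cor}

We turn to twisted equations. Fix non--zero $\alpha_1,\dots,\alpha_n\in\OS$. For $\ueps=(\varepsilon_1,\dots,\varepsilon_n)\in(\OS^\times)^n$ with $\varepsilon_1=1$, put
$$
F_{\ueps}(X_1,\dots,X_n)=\rmN_{K/\Q}(\alpha_1\varepsilon_1X_1+\cdots+\alpha_n\varepsilon_nX_n).
$$
We keep only those $\ueps$ for which the $\alpha_j\varepsilon_j$ are linearly independent over $\Q$, so that $F_{\ueps}$ really depends on $n$ variables. For an integer $m\ge1$, consider the equation
\begin{equation}\label{E:twisted}
F_{\ueps}(x_1,\dots,x_n)=\pm\, m\,p_1^{z_1}\cdots p_t^{z_t}
\end{equation}
in the unknowns $\ueps$, $(x_j)\in\Z^n$ and $(z_i)\in\Z^t$.

\begin{defin}
A solution of \eqref{E:twisted} is \emph{trivial} if $x_1\cdots x_n=0$.
\end{defin}

\begin{cor}\label{C:twisted}
Assume $(A_{n+1})$ or $(B_{n+1})$. Every non--trivial solution of \eqref{E:twisted} with $x_1\cdots x_n$ prime to $p_1\cdots p_t$ satisfies
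$$
\max_{1\le j\le n}\max\bigl\{|x_j|,\ e^{\rmh(\varepsilon_j)}\bigr\}\le\kappa_4\,m^{4d^3\kappa_1},
$$
where $\kappa_4$ depends only on $K$, $S$ and $\alpha_1,\dots,\alpha_n$. In particular, for each $m$ there are finitely many such solutions in the whole family.
\end{cor}

Finally, the ranges of $k$ and $n$ are optimal or nearly so.

\begin{prop}\label{P:sharp}
{\rm(i)} For every $K$ there is a set $S$ with at most one element for which both conclusions of Theorem~\ref{T:main} fail when $k=d_0+1$. For this $S$, whatever the finite set $\calA$, the first assertion of Corollary~\ref{C:modules} fails when $n=d_0$, and for $n<d_0$ the number $n$ of translates cannot be lowered.

{\rm(ii)} For each $r\ge5$ there is a field with $d=d_0=r(r-1)/2$ and $\C^\Omega$ multiplicity free in which conclusion {\rm(i)} of Theorem~\ref{T:main} fails for some $k\le2(r-1)$. In this field $(B_k)$ holds for all $k\le r-1$.
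\end{prop}

We do not know whether conclusion (ii) of Theorem~\ref{T:main} holds for $k\le d_0$ in every number field.

\section{Link with Vojta's inequality}

A proof of Vojta's height inequality, in effective form, has recently been announced \cite{OAI}; see \cite{Kr} for its use on vanishing sums. We do not use it. Applied to the variety of linearly dependent $k$--tuples, such an inequality holds outside a proper closed subset. Theorem~\ref{T:main} allows no exceptional subset, so one has to show that no subvariety carries an infinite family of solutions. Proposition~\ref{P:sharp}(ii) shows that this depends on the field and can fail for a primitive one. This geometric question is the main subject of \S\ref{S:proof}.

As for effectivity, $\kappa_2$ and $\kappa_4$ are explicit in terms of the constant $c_0$ of Theorem~\ref{T:Ev84} below. Any effective form of that theorem therefore makes all our results effective.

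\section{Diophantine and combinatorial tools}\label{S:tools}

Let $T$ be the set of places of $L$ which are archimedean or lie above $S$, so that $|T|\le d!\,(t+1)$. For $u\in L^\times$, let $\rmN_T(u)$ be the part of $|\rmN_{L/\Q}(u)|$ prime to $S$. A vanishing sum is \emph{minimal} if no proper non--empty subsum vanishes.

\begin{thm}[Evertse]\label{T:Ev84}
There is a constant $c_0=c_0(L,T)\ge0$ such that, for every minimal vanishing sum $u_1+\cdots+u_\ell=0$ of non--zero $T$--integers with $\ell\le d!$, and for all $i,j$,
$$
\rmh(u_i/u_j)\le\frac{2}{[L:\Q]}\sum_{a=1}^{\ell}\log\rmN_T(u_a)+c_0 .
$$
\end{thm}

This is \cite[Theorem~1]{E84} with exponent $1/2$. That theorem states that only finitely many projective points $(u_1:\cdots:u_\ell)$ of this kind satisfy $\prod_a\rmN_T(u_a)\le H_L^{1/2}$, where $H_L$ is the multiplicative height of the point relative to $L$.

The next result, \cite[Theorem~3]{E95}, is needed only for the value of $\kappa_3$.

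\begin{thm}[Evertse]\label{T:Ev95}
The equation $x_1+\cdots+x_\ell=1$ has at most $(2^{35}\ell^2)^{\ell^3|T|}$ solutions in $T$--units with no vanishing subsum.
\end{thm}

We shall also use three lemmas.

\begin{lem}\label{L:fibres}
Each fibre of a non--constant $G$--equivariant map $f$ from $\Omega$ to a $G$--set has at most $d/d_0$ elements.
\end{lem}

\begin{proof}
The stabilizer of $f(\sigma)$ is a proper subgroup of $G$ containing that of $\sigma$. Its fixed field is a subfield of $\sigma(K)$ other than $\Q$, of degree $|f(\Omega)|$. Hence $|f(\Omega)|\ge d_0$. All non--empty fibres have the same size.
\end{proof}

\begin{lem}\label{L:bases}
Let $\beta_1,\dots,\beta_k\in K$ with $k\le d$. Suppose that $\{1,\dots,k\}$ is partitioned into classes $c$ such that each family $(\beta_j)_{j\in c}$ is linearly independent over $\Q$. Then there are pairwise disjoint subsets $I_c\subset\Omega$ with $|I_c|=|c|$ and $\det\bigl(\sigma(\beta_j)\bigr)_{\sigma\in I_c,\,j\in c}\ne0$ for every $c$.
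\end{lem}

\begin{proof}
For $A\subset\Omega$, let $r_c(A)$ be the rank of $\bigl(\sigma(\beta_j)\bigr)_{\sigma\in A,\,j\in c}$. This is the rank function of a $G$--invariant matroid on $\Omega$, with $r_c(\Omega)=|c|$. By the theorem of Edmonds and Fulkerson \cite{EF}, these matroids have pairwise disjoint bases if and only if
$$
|\Omega\setminus A|+\sum_c r_c(A)\ge\sum_c r_c(\Omega)\qquad\text{for all }A\subset\Omega .
$$
If $I$ is a basis for $r_c$, then $r_c(A)\ge|A\cap gI|$ for each $g\in G$. Averaging over $g$ gives $r_c(A)\ge|A|\,|c|/d$. The left hand side is therefore at least $d-|A|+|A|k/d$, which is at least $k$.
\end{proof}

\begin{defin}
Let $\ell_i(y)=a_i+z_iy$ $(1\le i\le p)$ be complex affine functions with pairwise distinct slopes $z_i$. A point $y\in\C$ is a \emph{knot} if $\max_i\re\ell_i(y)$ is attained by at least two indices, and the complex number $\ell_i(y)$ is the same for all indices attaining it.
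\end{defin}

\begin{lem}\label{L:knots}
There are at most $p-1$ knots.
\end{lem}

The computation of flux in the proof is the one familiar from Pólya's description of the zeros of exponential sums.

\begin{proof}
Let $U_i$ be the set where $\re\ell_i>\re\ell_l$ for all $l\ne i$. These sets are open, convex and disjoint. They contain no knot, and their closures cover $\C$.

Let $y$ be a knot. The convex hull of the slopes of the indices attaining the maximum at $y$ has at least two vertices. If $z_i$ is such a vertex, then moving from $y$ in a suitable direction enters $U_i$, so $y\in\overline{U_i}$. Choose two such indices and join them by an edge. This defines a multigraph without loops on $p$ vertices, with one edge for each knot.

Suppose there are at least $p$ knots. Then there is a cycle. After renumbering, we get $q\ge2$ and distinct knots $y_1,\dots,y_q$ such that, with indices taken modulo $q$,
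$$
y_i,\,y_{i+1}\in\overline{U_i},\qquad \ell_{i-1}(y_i)=\ell_i(y_i).
$$
Join $y_i$ to $y_{i+1}$ by two segments through a point of $U_i$ not collinear with them. Apart from its ends, this arc lies in $U_i$. The $q$ arcs thus form a simple closed polygon, which bounds a connected open set $D$. We have
$$
\sum_{i=1}^q\bigl(\ell_i(y_{i+1})-\ell_i(y_i)\bigr)=0 .
$$
By the Cauchy--Riemann equations, the imaginary part of this sum is, up to sign, the outward flux through $\partial D$ of the gradient of $\max_i\re\ell_i$. This gradient is constant on each $U_i$. Applying the divergence theorem to each $D\cap U_i$ $(1\le i\le p)$ and adding, we find that the flux equals
$$
\sum_{1\le i<l\le p}|z_i-z_l|\cdot\mathrm{length}\bigl(D\cap\overline{U_i}\cap\overline{U_l}\bigr).
$$
The set $D$ meets $U_1$ and $U_2$, and it remains connected when finitely many points are removed. So one of these lengths is positive, a contradiction.
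\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Since the $\beta_j$ are linearly dependent over $\Q$, all $k\times k$ minors of the $d\times k$ matrix $\bigl(\sigma(\beta_j)\bigr)$ vanish. For $k=3$, such a minor is the sum of six terms whose vanishing subsums are examined one by one in \cite{LW}. For general $k$ we encode all vanishing subsums in one Galois module, in the spirit of Laurent's method \cite{La}.

\subsection{Monomials of small height}\label{SS:small}

Let $P$ be the space of rational arrays indexed by $\Omega\times\{1,\dots,k\}$, with basis $(e_{\sigma,j})$ and action $ge_{\sigma,j}=e_{g\sigma,j}$. For an integral array $a$, put $\beta^a=\prod\sigma(\beta_j)^{a_{\sigma,j}}$, so that $g(\beta^a)=\beta^{ga}$. Let $P_0$ be the subspace of arrays whose row sums and column sums all vanish. Thus $P_0=\Q^\Omega_0\otimes\Q^k_0$, where the subscript $0$ on a factor denotes the vectors of sum zero.

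For $I\subset\Omega$ with $|I|=k$, the vanishing of the corresponding minor reads
\begin{equation}\label{E:minor}
\sum_{\pi}\pm\beta^{a_\pi}=0,\qquad a_\pi=\sum_{j=1}^k e_{\pi(j),j},
\end{equation}
where $\pi$ runs through the bijections $\{1,\dots,k\}\to I$. For each $I$, split \eqref{E:minor} into minimal vanishing subsums. Let $R\subset P_0$ be the set of all $g(a_\pi-a_{\pi'})$, where $g\in G$ and $\pi,\pi'$ occur in the same subsum.

We have $\rmN_T(\beta^{a_\pi})\le m^{k[L:\Q]/d}\le m^{[L:\Q]}$, and conjugate numbers have the same height. Theorem~\ref{T:Ev84} therefore gives
\begin{equation}\label{E:small}
\rmh(\beta^a)\le2\,d!\log m+c_0\qquad(a\in R).
\end{equation}

Let $Y$ be the $\Q$--span of $R$, and let $V$ be the $\Q[G]$--module $P_0/Y$. Denote by $\chi_{\sigma,j}\in V$ the class of the orthogonal projection of $e_{\sigma,j}$ on $P_0$. Then
\begin{equation}\label{E:chi}
g\chi_{\sigma,j}=\chi_{g\sigma,j},\qquad\sum_{\sigma\in\Omega}\chi_{\sigma,j}=0 .
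\end{equation}
Write $i\sim j$ if $\chi_{\sigma,i}=\chi_{\sigma,j}$ for all $\sigma$. This is an equivalence relation on $\{1,\dots,k\}$.

\begin{lem}\label{L:sim}
If $i\sim j$, then \eqref{E:main} holds with $\kappa_2=d^2Qc_0$, where $Q=(2d)^{d^2/2}$.
\end{lem}

\begin{proof}
We may assume $i\ne j$. For $\sigma\ne\tau$, put $b=e_{\sigma,i}-e_{\sigma,j}-e_{\tau,i}+e_{\tau,j}\in P_0$. Then $\beta^b=\sigma(\beta_i/\beta_j)/\tau(\beta_i/\beta_j)$, and $b\in Y$ because $i\sim j$.

Choose a basis $a_1,\dots,a_s$ of $Y$ in $R$, so that $s\le d^2$. These vectors and $b$ are integral, of Euclidean length at most $\sqrt{2d}$. Cramer's rule and Hadamard's inequality give integers $n_0\ge1$, $n_1,\dots,n_s$, of absolute value at most $Q$, with $n_0b=\sum_{l\ge1} n_la_l$. Hence
\begin{equation}\label{E:cramer}
(\beta^b)^{n_0}=\prod_{l=1}^s(\beta^{a_l})^{n_l}.
\end{equation}
By \eqref{E:small}, $\rmh(\beta^b)\le d^2Q\,(2\,d!\log m+c_0)$. Finally $2\,d!\,d^2Q\le Q^2=\kappa_1$, since $d\ge3$.
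\end{proof}

It remains to show that $\sim$ has a single class in case (i), and a class with at least two elements in case (ii).

\subsection{A singular matrix of monomials}

Consider the group algebra $L[V]$, with basis $([v])_{v\in V}$. It is a domain, since $V$ is torsion free. Let
$$
M=\bigl(\sigma(\beta_j)\,[\chi_{\sigma,j}]\bigr)_{\sigma\in\Omega,\ 1\le j\le k}.
$$
The minor of $M$ with rows $I$ is obtained from \eqref{E:minor} by multiplying the term of index $\pi$ by $\bigl[\sum_j\chi_{\pi(j),j}\bigr]$. By the definition of $Y$, this factor is constant on each of our minimal subsums. Hence \emph{all $k\times k$ minors of $M$ vanish}. So there is a non--zero vector $X=(X_1,\dots,X_k)\in L[V]^k$ with
\begin{equation}\label{E:kernel}
\sum_{j=1}^k\sigma(\beta_j)\,X_j\,[\chi_{\sigma,j}]=0\qquad(\sigma\in\Omega).
\end{equation}

The group $G$ acts on the ring $L[V]$ by $g(\lambda[v])=g(\lambda)[gv]$, and this action permutes the rows of $M$. For each $\lambda\in L$, the vector $\sum_g g(\lambda)\,gX$ is thus a $G$--invariant solution of \eqref{E:kernel}. By the linear independence of automorphisms, it is non--zero for some $\lambda$. So we may assume that $gX_j=X_j$ for all $g$ and $j$.

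Given a total order on $V$ compatible with addition, the \emph{leading exponent} of a non--zero element of $L[V]$ is the largest $v$ occurring in it. In a vanishing sum of non--zero elements, the largest leading exponent occurs at least twice.

\subsection{First case: hypothesis $(A_k)$}

By double transitivity, $\Q^\Omega_0$ is absolutely irreducible. The submodule $Y$ of $\Q^\Omega_0\otimes\Q^k_0$ is therefore of the form $\Q^\Omega_0\otimes Y'$. Put $U=\Q^k_0/Y'$, and let $u_j\in U$ be the class of the projection on $\Q^k_0$ of the $j$-th basis vector of $\Q^k$. Then $V$ is the space of functions $\Omega\to U$ of sum zero, and $\chi_{\sigma,j}$ is the function $\tau\mapsto(\delta_{\sigma\tau}-1/d)\,u_j$. In particular $i\sim j$ if and only if $u_i=u_j$.

Since $\sum_ju_j=0$, the exponent $\sum_j\chi_{\pi(j),j}$ is the function which sends $\pi(j)$ to $u_j$ and vanishes outside $I$. So two bijections $\pi,\pi'$ onto $I$ have the same exponent if and only if $\pi(c)=\pi'(c)$ for every class $c$ of $\sim$.

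Suppose there are at least two classes. As $(\beta_j)$ is a circuit, Lemma~\ref{L:bases} applies and provides disjoint sets $I_c$. Let $I$ be their union. In the minor of $M$ with rows $I$, the bijections with $\pi(c)=I_c$ for all $c$ share one exponent, which no other bijection has. Its coefficient is
$$
\pm\prod_c\det\bigl(\sigma(\beta_j)\bigr)_{\sigma\in I_c,\,j\in c}\ne0 .
$$
This contradicts the vanishing of the minor.

\subsection{Second case: hypothesis $(B_k)$}

Suppose again that there are at least two classes. For a class $c$, write $\chi_{\sigma,c}$ for the common value of the $\chi_{\sigma,j}$ with $j\in c$, and put $Z_{\sigma,c}=\sum_{j\in c}\sigma(\beta_j)X_j$. Then \eqref{E:kernel} becomes
\begin{equation}\label{E:classes}
\sum_c Z_{\sigma,c}\,[\chi_{\sigma,c}]=0\qquad(\sigma\in\Omega).
\end{equation}
Take a class $c$ containing an index $j$ with $X_j\ne0$. Since $(\beta_j)$ is a circuit, the matrix $\bigl(\sigma(\beta_j)\bigr)_{\sigma\in\Omega,\,j\in c}$ has rank $|c|$, so $Z_{\sigma,c}\ne0$ for some $\sigma$. As $gZ_{\sigma,c}=Z_{g\sigma,c}$, this holds for all $\sigma$. Hence each of the sums \eqref{E:classes} has a non--zero term.

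Fix a total order on $V$ compatible with addition. For any class $c$, the elements $Z_{\sigma,c}$ lie in an $L$--vector space of dimension at most $|c|$. The leading exponents of the non--zero ones therefore lie in a set $\Lambda_c$ with at most $|c|$ elements. By \eqref{E:classes}, for each $\sigma$ there are classes $c\ne c'$ with
$$
\chi_{\sigma,c}-\chi_{\sigma,c'}\in\Lambda_{c'}-\Lambda_c .
$$
The map $\sigma\mapsto\chi_{\sigma,c}-\chi_{\sigma,c'}$ is not identically zero. By \eqref{E:chi} it is equivariant and has sum zero, so it is not constant. By Lemma~\ref{L:fibres} it takes each value at most $d/d_0$ times. Summing over the unordered pairs of distinct classes, we get
$$
d\le\frac d{d_0}\sum_{\{c,c'\}}|c|\,|c'|\le\frac d{d_0}\cdot\frac{k(k-1)}2,
$$
contrary to $(B_k)$.

\subsection{Third case: hypothesis $(C_k)$}

Suppose that all classes of $\sim$ have one element. We shall choose the order on $V$ so that, in the preceding count, $k(k-1)/2$ can be replaced by $k-1$.

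\subsubsection{Choice of the order}

Decompose $V\otimes\C=V_1\oplus\cdots\oplus V_N$ into irreducible representations, with projections $\mathrm{pr}_r$. Each $V_r$ is a non--trivial constituent of $\C^\Omega$, of multiplicity one. The equivariant maps $\Omega\to V_r$ are thus the multiples of a single map $w_r$, which is not constant. Hence
$$
\mathrm{pr}_r(\chi_{\sigma,j})=z_{r,j}\,w_r(\sigma)\qquad\text{with }z_{r,j}\in\C .
$$
By assumption, for $i\ne j$ there is an $r$ with $z_{r,i}\ne z_{r,j}$.

The subgroup $E_r$ of $V_r$ generated by $\mathrm{pr}_r(V)$ and $w_r(\Omega)$ is countable. So there is a complex linear form $\varphi_r$ on $V_r$ whose real part is injective on $E_r$. For $v\in V$, write $\varphi_r(v)$ for $\varphi_r(\mathrm{pr}_r v)$, and put $y_{r,\sigma}=\varphi_r(w_r(\sigma))$. We record three facts.
\begin{itemize}
\item[(a)] $\varphi_r(\chi_{\sigma,j})=z_{r,j}\,y_{r,\sigma}$.
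\item[(b)] The map $\sigma\mapsto y_{r,\sigma}$ takes each value at most $d/d_0$ times, by Lemma~\ref{L:fibres}.
\item[(c)] Two elements of $\varphi_r(V)$ with the same real part are equal.
\end{itemize}
Order $V$ lexicographically by the coordinates $(\re\varphi_1,\dots,\re\varphi_N)$. This is a total order compatible with addition.

\subsubsection{Counting the ties}

Let $J_0=\{j: X_j\ne0\}$, and for $j\in J_0$ let $v_j$ be the leading exponent of $X_j$. For non--empty $J\subset J_0$, say that $\sigma$ is \emph{tied for $J$} if $\max_{j\in J}(v_j+\chi_{\sigma,j})$ is attained at least twice. We claim that
\begin{equation}\label{E:ties}
\text{at most }(|J|-1)\,d/d_0\text{ embeddings are tied for }J.
\end{equation}
This is clear for $|J|=1$, and we argue by induction. Let $|J|\ge2$, and let $r$ be the least index for which $z_{r,j}$ is not constant on $J$. By (a), the first $r-1$ coordinates of $\chi_{\sigma,j}$ do not depend on $j\in J$.

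\medskip\noindent
$\bullet$ {\bf Suppose that the first $r-1$ coordinates of $v_j$ depend on $j\in J$.}
Let $J'\subsetneq J$ be the set where they are lexicographically largest. For every $\sigma$ the maximum is attained only in $J'$. So the embeddings tied for $J$ are those tied for $J'$, and \eqref{E:ties} follows by induction.

\medskip\noindent
$\bullet$ {\bf Suppose that they do not depend on $j\in J$.}
Partition $J$ into $J_1,\dots,J_p$, with $p\ge2$, according to the value $z_1,\dots,z_p$ of $z_{r,j}$. Among the numbers $\varphi_r(v_j)$ with $j\in J_i$, let $a_i$ be the one with largest real part, and put $\ell_i(y)=a_i+z_iy$. By (a),
$$
\ell_i(y_{r,\sigma})\in\varphi_r(V),\qquad
\re\ell_i(y_{r,\sigma})=\max_{j\in J_i}\re\varphi_r(v_j+\chi_{\sigma,j}).
$$

Let $\sigma$ be tied for $J$, the maximum being attained at $j\ne j'$. If $j$ and $j'$ lie in the same $J_i$, then $\sigma$ is tied for $J_i$. Suppose they lie in different parts. The first $r-1$ coordinates of $v_j+\chi_{\sigma,j}$ are constant on $J$, so $j$ and $j'$ maximize the $r$-th one. Thus $\max_i\re\ell_i(y_{r,\sigma})$ is attained at least twice, and by (c) the point $y_{r,\sigma}$ is a knot. By Lemma~\ref{L:knots} and (b), this happens for at most $(p-1)d/d_0$ embeddings. By induction, the number of embeddings tied for $J$ is at most
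$$
\Bigl(p-1+\sum_{i=1}^p(|J_i|-1)\Bigr)\frac d{d_0}=(|J|-1)\frac d{d_0}.
$$
This proves \eqref{E:ties}.

\medskip
By \eqref{E:kernel}, all $d$ embeddings are tied for $J_0$. Hence $d_0\le|J_0|-1\le k-1$, contrary to $(C_k)$.

\subsection{End of the proof}

Together with Lemma~\ref{L:sim}, the three cases prove (i) and (ii). Now let $m=1$. The terms of \eqref{E:minor} are then $T$--units. Let $\Phi$ be the set of the numbers $\pm x_1$, where $(x_1,\dots,x_\ell)$ is a solution as in Theorem~\ref{T:Ev95} with $\ell<d!$. This set is stable under $G$, contains $\beta^a$ for all $a\in R$, and satisfies
$$
|\Phi|\le2\,d!\,\bigl(2^{35}(d!)^2\bigr)^{(d!)^4(t+1)}.
$$
Since $d\ge3$, both $3Q|\Phi|$ and $Q^2$ are at most $\Theta=\exp\bigl((d!)^6(t+1)\bigr)$. The right hand side of \eqref{E:cramer} takes at most $(3Q|\Phi|)^{d^2}$ values, and each leaves at most $Q^2$ possibilities for $\beta^b$. So $\beta^b$ lies in a fixed set with at most $\Theta^{d^2+1}$ elements. For $i\sim j$, the class of $\beta_i/\beta_j$ modulo $\Q^\times$ is determined by $d-1$ such numbers. As $(d-1)(d^2+1)\le(d!)^2$, there are at most $\kappa_3$ such classes. \qed

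\section{Proofs of Corollaries~\ref{C:modules} and~\ref{C:twisted}}

\begin{proof}[Proof of Corollary~\ref{C:modules}]
Any $n+1$ elements of $W$ are linearly dependent. Assume $(C_{n+1})$. By Theorem~\ref{T:main}(ii), a family of solutions no two of which have their quotient in $\calA$ has at most $n$ members. If $(\gamma_i)$ is a maximal such family, every solution lies in some $\gamma_i\calA$.

Assume $(A_{n+1})$ or $(B_{n+1})$. Call two solutions connected if they are equal or belong to a common circuit of solutions. By Whitney's theorem on the components of a matroid \cite{Wh}, applied to finite sets of solutions, this is an equivalence relation and the spans of its classes are in direct sum. There are thus at most $n$ classes. Every circuit in $W$ has length at most $n+1$, so Theorem~\ref{T:main}(i) shows that the quotient of two connected solutions is in $\calA$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:twisted}]
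The constants implied by $O(1)$ depend only on $K$, $S$ and the $\alpha_j$. Put $\beta=\sum_j\alpha_j\varepsilon_jx_j$, so that $\rmN_S(\beta)\le m$. Since no $x_j$ vanishes, $(\alpha_1\varepsilon_1,\dots,\alpha_n\varepsilon_n,\beta)$ is a circuit. Put
$$
\rho_j=\frac{\alpha_j\varepsilon_jx_j}{\alpha_1x_1}\quad(1\le j\le n),\qquad\rho_{n+1}=-\frac{\beta}{\alpha_1x_1}.
$$
Theorem~\ref{T:main}(i) gives $\hs(\rho_j)\le B$ for all $j$, with $B=\kappa_1\log m+O(1)$.

The $d\times(n+1)$ matrix $\bigl(\sigma(\rho_j)/\rho_j\bigr)$ has rank $n$, and its entries have height at most $B$. Its kernel is spanned by $(\rho_1,\dots,\rho_{n+1})$, where $\rho_1=1$. Cramer's rule, applied to $n$ independent rows, gives $\rmh(\rho_j)\le B_1$ with $B_1=d^3B+\log d!$.

We have $|\log\rmN_S(\rho)|\le d\,\rmh(\rho)$ for $\rho\in K^\times$, and $\rmN_S(x_j)=|x_j|^d$. Using this first for $\rho_{n+1}$ and then for $\rho_j$, we obtain
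$$
\log|x_1|\le B_1+\tfrac1d\log m+O(1),\qquad\log|x_j|\le2B_1+\tfrac1d\log m+O(1).
$$
Finally
$$
\rmh(\varepsilon_j)\le\rmh(\rho_j)+\rmh(x_1/x_j)+O(1)\le3B_1+\tfrac1d\log m+O(1).
$$
All these bounds are at most $4d^3\kappa_1\log m+O(1)$.
\end{proof}

\section{Proof of Proposition~\ref{P:sharp}}

(i) Let $F\subset K$ have degree $d_0$. If $F$ is not imaginary quadratic, take $S=\emptyset$ and let $\varepsilon$ be a unit of $F$ of infinite order. Otherwise take $S=\{p\}$ with $p$ split in $F$, and let $\varepsilon$ generate a positive power of a prime ideal of $F$ above $p$. In both cases no non--zero power of $\varepsilon$ is rational. Hence $\hs(\varepsilon)>0$, and $\Q(\varepsilon^N)=F$ for all $N\ge1$.

The tuple $(1,\varepsilon^N,\dots,\varepsilon^{d_0N})$ is then a circuit of $S$--units of length $d_0+1$, and $\hs$ tends to infinity with $N$ on the quotient of any two of its terms. The space $W=F$ contains infinitely many $S$--units modulo $\Q^\times$. For $n<d_0$ and $N$ large, the span of $1,\varepsilon^N,\dots,\varepsilon^{(n-1)N}$ contains $n$ solutions of \eqref{E:norm}, no two of which lie in the same translate of a given finite set.

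\medskip\noindent
(ii) Take $S=\emptyset$. Let $F=\Q(\theta)$ have degree $r$ and Galois group $\mathfrak S_r$, and write $u_1,\dots,u_r$ for the conjugates of $u\in F$. Let $K$ be the fixed field of the stabilizer of $\{1,2\}$. For $r\ge5$ this subgroup is maximal, so $d=d_0=r(r-1)/2$. The permutation representation on pairs is the sum of three distinct irreducible representations.

The $\Q$--linear map
$$
w:F\longrightarrow K,\qquad w(u)=\frac{u_1-u_2}{\theta_1-\theta_2},
$$
has kernel $\Q$. Let $\omega_1,\dots,\omega_{r-1}$ be a basis of its image $W$ consisting of algebraic integers.

Let $u$ be a unit of $F$ of infinite order, and put $\eta=u_1u_2$, a unit of $K$. No non--zero power of $u$ is rational, so $u_2/u_3$ is not a root of unity, and $\hs(\eta)\ge\rmh(u_2/u_3)>0$. For $N\ge1$ we have
$$
0\ne w(u^N)=-\eta^N\,w(u^{-N})\in W\cap\eta^NW .
$$
The $2(r-1)$ numbers $\omega_i$, $\eta^N\omega_j$ therefore contain a circuit, which must involve some $\omega_i$ and some $\eta^N\omega_j$. The absolute values of their norms do not depend on $N$, whereas $\hs(\eta^N\omega_j/\omega_i)$ tends to infinity with $N$. So \eqref{E:main} cannot hold for all these circuits. \qed

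\begin{thebibliography}{99}

\bibitem{EF} J. Edmonds and D. R. Fulkerson, \emph{Transversals and matroid partition}, J. Res. Nat. Bur. Standards 69B (1965), 147--153.

\bibitem{E84} J.-H. Evertse, \emph{On sums of $S$-units and linear recurrences}, Compositio Math. 53 (1984), 225--244.

\bibitem{E95} J.-H. Evertse, \emph{The number of solutions of decomposable form equations}, Invent. Math. 122 (1995), 559--601.

\bibitem{E04} J.-H. Evertse, \emph{Linear equations with unknowns from a multiplicative group whose solutions lie in a small number of subspaces}, Indag. Math. 15 (2004), 347--355.

\bibitem{EG} J.-H. Evertse and K. Gy\H{o}ry, \emph{Thue--Mahler equations with a small number of solutions}, J. Reine Angew. Math. 399 (1989), 60--80.

\bibitem{EGST} J.-H. Evertse, K. Gy\H{o}ry, C. L. Stewart and R. Tijdeman, \emph{On $S$-unit equations in two unknowns}, Invent. Math. 92 (1988), 461--477.

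\bibitem{HZ} T. Hilgart and V. Ziegler, \emph{Twisted Thue equations with multiple exponents in fixed number fields}, arXiv:2212.06405.

\bibitem{Kr} A. Kravatskiy, \emph{Decidability of the Skolem problem from Vojta's conjecture}, arXiv:2612.25347.

\bibitem{La} M. Laurent, \emph{Équations diophantiennes exponentielles}, Invent. Math. 78 (1984), 299--327.

\bibitem{LW} C. Levesque and M. Waldschmidt, \emph{Familles d'équations de Thue--Mahler n'ayant que des solutions triviales}, Acta Arith. 155 (2012), 117--138; arXiv:1312.7202.

\bibitem{LW2} C. Levesque and M. Waldschmidt, \emph{Solving effectively some families of Thue Diophantine equations}, arXiv:1312.7205.

\bibitem{OAI} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, December 2026.

\bibitem{Schl} H. P. Schlickewei, \emph{On norm form equations}, J. Number Theory 9 (1977), 370--380.

\bibitem{SV} H. P. Schlickewei and C. Viola, \emph{Generalized Vandermonde determinants}, Acta Arith. 95 (2000), 123--137.

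\bibitem{Sch} W. M. Schmidt, \emph{Norm form equations}, Ann. of Math. 96 (1972), 526--551.

\bibitem{Wh} H. Whitney, \emph{On the abstract properties of linear dependence}, Amer. J. Math. 57 (1935), 509--533.

\end{thebibliography}

\end{document}
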